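\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red!40!black,citecolor=green!40!black]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}

\title{Approximate Counting of Multilinear Monomials\\
in $O^*(2^k)$ Time and Small Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koana recently showed that directed $k$-paths, and the multilinear monomials of
$0$--$1$ right-skew circuits, can be approximately counted in $O^*(2^k)$ time
and space. We obtain this running time for arbitrary homogeneous monotone
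circuits, where the previous bound was $O^*(3.841^k)$, and use only
$O^*(2^{\eta k})$ space for any fixed $\eta>0$. In polynomial space we obtain
time $O^*(2^{k+o(k)})$, improving the bound $O^*(4^{k+o(k)})$ known for paths.
We also show that approximately counting multilinear monomials is no harder
than detecting one, up to a factor $2^{O(\sqrt k\log k)}$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Finding a directed path on $k$ vertices is one of many parameterized problems
that reduce to \emph{multilinear detection}: decide whether the polynomial
computed by a monotone arithmetic circuit has a multilinear monomial of degree
$k$. Algebraic fingerprints solve this problem in randomized $O^*(2^k)$ time
and polynomial space~\cite{koutis,williams}. The notation $O^*$ hides factors
polynomial in $k$ and the input size. Exact counting is
$\#\mathrm W[1]$-hard already for paths~\cite{flumgrohe}, and Koutis and
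Williams~\cite{kw} conjectured that paths can at least be counted
approximately in $O^*(2^k)$ time.

Koana~\cite{koana} proved this conjecture. His theorem covers homogeneous
$0$--$1$ right-skew circuits, in which all coefficients are $0$ or $1$ and
every product gate multiplies by a single variable. The algorithm stores
elements of an exterior algebra of dimension $2^k$. Thus two gaps between
counting and detection remain. For general monotone circuits, the best
approximation algorithm we know of takes $O^*(3.841^k\varepsilon^{-6})$
time~\cite{lsz}. In polynomial space, the best bound we know of for paths is
$O^*(4^{k+o(k)})$ for fixed accuracy~\cite{lbsz}.
\begin{quote}
Can multilinear monomials be approximately counted as efficiently as they can
be detected?
\end{quote}

We close the first gap, and close the second up to a subexponential factor.
For subgraph counting this gives the following result, which includes directed
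paths, cycles, and trees. Throughout, $0<\varepsilon,\delta\leq1/2$, and space
bounds omit a factor $\log(1/\delta)$ needed to take a median.

\begin{theorem}
\label{thm:subgraphs}
Fix $t\geq1$ and $\eta>0$. Let $G$ and $H$ be simple directed graphs, where
$H$ has $k$ vertices and is given with a tree decomposition of width at most
$t$ of its underlying graph. The number of subgraphs of $G$ isomorphic to $H$
can be $(1\pm\varepsilon)$-approximated, with probability at least $1-\delta$,
within either of the following bounds:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $O^*(2^k\varepsilon^{-2}\log(1/\delta))$ time and $O^*(2^{\eta k})$
space;
\item $O^*(2^{k+O(\sqrt k\log k)}\varepsilon^{-2}\log(1/\delta))$ time and
polynomial space.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:subgraphs} follows from our main theorem. For a polynomial
$P$, write $N(P)$ for the sum of the coefficients of its multilinear
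monomials. The circuits below may multiply arbitrary subcircuits and may use
arbitrary positive integer weights; see Section~\ref{sec:preliminaries}.

\begin{theorem}
\label{thm:circuits}
Fix $\eta>0$. Given a homogeneous monotone circuit computing a polynomial $P$
of degree $k$, one can compute $\widehat N$ with
$\Pr[|\widehat N-N(P)|\leq\varepsilon N(P)]\geq1-\delta$ within either of the
following bounds:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $O^*(2^k\varepsilon^{-2}\log(1/\delta))$ time and $O^*(2^{\eta k})$
space;
\item $O^*(2^{k+O(\sqrt k\log k)}\varepsilon^{-2}\log(1/\delta))$ time and
polynomial space.
\end{enumerate}
\end{theorem}

Letting the variables of a $0$--$1$ right-skew circuit commute does not change
$N(P)$. Hence part~(a) contains the circuit theorem of~\cite{koana}, with the
same dependence on $\varepsilon$ and $\delta$ and with less space.

The base $2$ enters our algorithm only through a detection subroutine, which
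can be replaced by any other.

\begin{theorem}
\label{thm:transfer}
Suppose that multilinear detection for monotone circuits has a bounded-error
randomized algorithm with running time $O^*(f(k))$. Then the value
$\widehat N$ of Theorem~\ref{thm:circuits} can be computed in
$O^*(f(k)\,2^{O(\sqrt k\log k)}\varepsilon^{-2}\log(1/\delta))$ time.
\end{theorem}

We do not lower the base $2$, and we do not obtain $O^*(2^k)$ time and
polynomial space simultaneously. Theorem~\ref{thm:transfer} says exactly what
a smaller base would require. An approximation of $N(P)$ reveals whether
$N(P)>0$, so for every $c>1$, approximate counting for monotone circuits has a
randomized $O^*(c^{k+o(k)})$-time algorithm if and only if detection does.
No base below $2$ is known for detection, even for directed
paths~\cite{koanakumabe}.

Koana and Kumabe~\cite[Theorem~1.2]{koanakumabe} show that
$\mathrm{FPT}=\mathrm W[1]$ implies detection in $O^*(2^{o(k)})$ time. By
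Theorem~\ref{thm:transfer}, it then implies approximate counting in
$O^*(2^{o(k)})$ time as well. Conversely, their reduction from Clique to
directed $k$-path turns such a counting algorithm into a randomized
fixed-parameter algorithm for Clique; see also~\cite{alsx}.

\paragraph{Related work.}
Brand, Dell, and Husfeldt~\cite{bdh} introduced exterior algebra to
approximate path counting and obtained time $O^*(4^k\varepsilon^{-2})$.
Besides Koana, Panolan, Saurabh, Zehavi, and Xue~\cite{pszx} have recently
used exterior algebra to approximately count paths and trees.
Pratt~\cite{pratt} approximates $N(P)$ in $O^*(4.075^k)$ time and polynomial
space for fixed accuracy. His algorithm needs only black-box access to a
polynomial with nonnegative coefficients, whereas ours inspects the circuit.
The polynomial-space bound of~\cite{lbsz} also holds deterministically,
whereas our algorithms are randomized.

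Our proof has four steps, each with a precedent.
\begin{enumerate}[nosep]
\item We write $P$ as a sum of products of few factors of low degree, using
the gate quotients of Valiant, Skyum, Berkowitz, and Rackoff~\cite{vsbr}.
Related decompositions appear in~\cite{belova}, and Koana and
Kumabe~\cite{koanakumabe} split parse trees in this manner for detection.
\item We replace each factor by a short random list of monomials. The lists
are an unbiased variant of the representative weight functions of Lokshtanov,
Saurabh, and Zehavi~\cite{lsz}. We build them from color-coding~\cite{ayz} and
an ownership rule in the style of Karp and Luby~\cite{karpluby}.
\item We count compatible tuples of list entries with a decision oracle. Dell,
Lapinskas, and Meeks~\cite{dlm} proved that such an oracle suffices to
approximate the number of edges of a uniform hypergraph. We prove a version of
their theorem that is unbiased and uses little space.
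\item We implement the oracle by the standard sieve in characteristic
two~\cite{koutis,williams,narrow,ekw}, evaluated one subcube at a time as
in~\cite{linearspace}.
\end{enumerate}
Applied to single vertices, the reduction of~\cite{dlm} has an overhead
superexponential in $k$. We apply it instead to a constant number of lists,
so its overhead is polynomial. The lists are exponentially long, but their
length is \emph{added} to the cost $2^k$ of the sieve and does not multiply
it.

\paragraph{Organization.}
Section~\ref{sec:preliminaries} fixes the circuit model and collects
elementary facts. Section~\ref{sec:algorithm} carries out the four steps and
proves Theorems~\ref{thm:circuits} and~\ref{thm:transfer}.
Section~\ref{sec:applications} treats subgraphs and set packings.

\section{Preliminaries}
\label{sec:preliminaries}

Logarithms have base two, and $[n]=\{1,\ldots,n\}$. For $A\subseteq[n]$, let
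$x^A=\prod_{v\in A}x_v$, and let $\one_A$ be the indicator vector of $A$. We
write $\one=\one_{[n]}$.

\paragraph{Circuits.}
A \emph{monotone circuit} has inputs $0$, $1$, and commuting variables
$x_1,\ldots,x_n$, and binary addition and multiplication gates. This is the
model for detection. For counting we use the following weighted normal form.
In a \emph{homogeneous monotone circuit}, each gate is one of the following:
\begin{itemize}[nosep]
\item a variable, of degree one;
\item a scaling $c\cdot g$, where $c$ is a positive integer written in binary;
\item a sum $g_1+g_2$ of two gates of equal degree;
\item a product $g_1g_2$, where we name the inputs so that
$\deg g_1\geq\deg g_2$.
\end{itemize}
Standard homogenization puts the degree-$k$ part of any monotone circuit, if
nonzero, into this form in polynomial time, provided that the constant terms
at its gates have polynomially many bits. When only the set of monomials
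matters, nonzero constants can be replaced by $1$ and no proviso is needed.

Let $P_g$ be the polynomial at gate $g$, and let $L$ be the encoding size of
the circuit. We may assume that every gate feeds into the output and that
$2\leq k\leq n\leq L$. Order the gates topologically. Let $\Gamma_g$ be the
product, over the gates up to $g$, of $2$ for each sum and $c$ for each
scaling by $c$. By induction,
\begin{equation}
\label{eq:size}
  1\leq P_g(\one)\leq\Gamma_g^{\deg g}\leq2^{O(kL)}.
\end{equation}

\paragraph{Colorful monomials.}
Let $Q$ be homogeneous of degree $d$, and let $w(A)$ be the coefficient of
$x^A$ in $Q$. Given a coloring $\chi$ of $[n]$ by positive integers, call a
$d$-set $A$ \emph{colorful} if $\chi(A)=[d]$. Inclusion--exclusion gives
\begin{equation}
\label{eq:colorful}
  \sum_{A\text{ colorful}}w(A)
  =\sum_{X\subseteq[d]}(-1)^{d-|X|}\,Q\bigl(\one_{\chi^{-1}(X)}\bigr).
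\end{equation}
In particular, one multilinear coefficient of $P$ can be computed with $2^k$
evaluations, and $N(P)$ with at most $\binom nk2^k\leq3^n$ evaluations. If
$\varepsilon<2^{-n}$, this exact algorithm meets all our bounds. We therefore
assume $\log(1/\varepsilon)\leq n$.

\paragraph{Estimators.}
A \emph{$\kappa$-estimator} of $z\geq0$ is a nonnegative random variable $Y$
with $\E(Y)=z$ and $\E(Y^2)\leq\kappa z^2$. We use three facts.
\begin{enumerate}[label=(E\arabic*),nosep]
\item If $Y_i$ is a $\kappa$-estimator of $z_i$ and $c_i\geq0$, then
$\sum_ic_iY_i$ is a $\kappa$-estimator of $\sum_ic_iz_i$. This is Minkowski's
inequality and requires no independence.
\item Let $X$ be a $\kappa$-estimator of $z$. If, conditioned on the random
choices determining $X$, the variable $Y$ is a $\kappa'$-estimator of $X$,
then $Y$ is a $\kappa\kappa'$-estimator of $z$.
\item By Chebyshev's inequality, the mean of
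$\lceil20\kappa\varepsilon^{-2}\rceil$ independent $\kappa$-estimators of $z$
is within $\varepsilon z$ of $z$ with probability at least $19/20$.
\end{enumerate}

To save space we generate random strings from short seeds. If $U$ and $v$ are
a uniformly random matrix and vector over $\F_2$, then the strings $Ut+v$,
indexed by binary strings $t$, are uniform and pairwise independent. Only $U$
and $v$ need to be stored.

\section{The algorithm}
\label{sec:algorithm}

Fix a homogeneous monotone circuit with output $P$, and put $N=N(P)$. The
algorithm has an integer parameter $s\in[k]$. We set
\[
  r=4\lceil k/s\rceil ,
\]
and write $D$ for any quantity bounded by $(2k/s)^{O(s)}$. All constants
implicit in this section are absolute, except where $\eta$ is mentioned.

\subsection{Splitting the circuit}

\begin{lemma}
\label{lem:split}
There are an alphabet $\Sigma$ of size $O(L^2)$, polynomials $Q_a$ for
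$a\in\Sigma$, and a set $\cW\subseteq\Sigma^r$ such that
\begin{equation}
\label{eq:split}
  P=\sum_{W\in\cW}\ \prod_{i=1}^rQ_{W_i}
\end{equation}
and the following properties hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Each $Q_a$ is nonzero and homogeneous of degree at most $s$, has
nonnegative integer coefficients, and satisfies $Q_a(\one)\leq2^{O(kL)}$. It
can be evaluated at $0$--$1$ points in polynomial time.
\item A monotone circuit for
$\Phi(y)=\sum_{W\in\cW}\prod_{i=1}^ry_{i,W_i}$ can be constructed in
polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
For gates $g,h$, define the quotient $[g:h]$ by $[h:h]=1$ and, for $g\neq h$,
by
\[
  [g:h]=
  \begin{cases}
    0&\text{if $g$ is a variable},\\
    c\,[g_1:h]&\text{if }g=c\cdot g_1,\\
    [g_1:h]+[g_2:h]&\text{if }g=g_1+g_2,\\
    [g_1:h]\,P_{g_2}&\text{if }g=g_1g_2.
  \end{cases}
\]
By induction, $[g:h]$ is zero or homogeneous of degree $\deg g-\deg h$, and
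$[g:h]P_h\leq P_g$ coefficientwise. By~\eqref{eq:size}, its values at
$0$--$1$ points are at most $2^{O(kL)}$, and the recursion computes them in
polynomial time.

The \emph{level} of $g$ is $\lambda(g)=\lceil\deg g/s\rceil-1$. For $u\geq1$,
let $\cF_u$ be the set of product gates $h=h_1h_2$ of level $u$ with
$\lambda(h_1)<u$. Then also $\lambda(h_2)<u$. Every gate $g$ of level
$u\geq1$ satisfies
\begin{equation}
\label{eq:frontier}
  P_g=\sum_{h\in\cF_u}[g:h]\,P_{h_1}P_{h_2}.
\end{equation}
Indeed, $g$ is not a variable. If $g\in\cF_u$, then $[g:h]=0$ for every other
$h\in\cF_u$ because $\deg g_1<\deg h$, and~\eqref{eq:frontier} reads
$P_g=P_{g_1}P_{g_2}$. Otherwise $g$ is a sum, a scaling, or a product whose
first input has level $u$. In each case~\eqref{eq:frontier} follows from the
same identity for the inputs of level $u$ used in the definition of $[g:h]$.

The alphabet has three kinds of symbols. For each gate $g$ of level zero
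there is a symbol $\langle g\rangle$ with polynomial $P_g$. For each $g$ of
level $u\geq1$ and each $h\in\cF_u$ with $[g:h]\neq0$, there is a symbol
$\langle g,h\rangle$ with polynomial $[g:h]$. Its degree is less than $s$,
since $g$ and $h$ have the same level. Finally, there is a blank symbol with
polynomial $1$. This gives~(i).

Define sets of words by $\cW_g=\{\langle g\rangle\}$ if $\lambda(g)=0$, and
otherwise by
\[
  \cW_g=\bigcup_h\ \{\langle g,h\rangle\}\,\cW_{h_1}\cW_{h_2},
\]
where juxtaposition denotes concatenation. A word lists its derivation tree in
preorder, and each symbol determines its number of children. Hence every word
has a unique derivation, and~\eqref{eq:frontier} gives
$P_g=\sum_{W\in\cW_g}\prod_iQ_{W_i}$.

We show by induction that a word of $\cW_g$ has length at most $4u-1$ if
$u=\lambda(g)\geq1$. The levels $u_1,u_2$ of $h_1,h_2$ are less than $u$.
Also $u_1+u_2\leq u$, because $\deg h>(u_1+u_2)s$. If both are positive, the
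length is at most $1+(4u_1-1)+(4u_2-1)\leq4u-1$. If exactly one is positive,
it is at most $2+(4(u-1)-1)$. If both are zero, it is $3$. Thus the words of
the output gate have length at most $r$. Padding them on the right with blanks
gives $\cW$ and~\eqref{eq:split}.

For~(ii), let $F_g[i,j]$ be the sum of the monomials
$y_{i,W_1}\cdots y_{j,W_{j-i+1}}$ over the words $W\in\cW_g$ of length
$j-i+1$. These polynomials are immediate at level zero. At higher levels,
\[
  F_g[i,j]=\sum_h\ \sum_{i<l<j}
  y_{i,\langle g,h\rangle}\,F_{h_1}[i+1,l]\,F_{h_2}[l+1,j].
\]
To obtain $\Phi$, multiply the output gate's $F[1,j]$ by the blank variables
of positions $j+1,\ldots,r$ and sum over $j$.
\end{proof}

No cancellation occurs in~\eqref{eq:split}, so $\sum_i\deg Q_{W_i}=k$ for
every $W\in\cW$. Let $w_a(A)$ be the coefficient of $x^A$ in $Q_a$. Then
\begin{equation}
\label{eq:N}
  N=\sum_{W\in\cW}\ \sum_{\substack{A_1,\ldots,A_r\\\text{pairwise disjoint}}}
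  \ \prod_{i=1}^rw_{W_i}(A_i).
\end{equation}

\subsection{Replacing the factors by lists}

Each $w_a$ may be supported on $\binom ns$ sets. We replace it by a random
function of much smaller support.

Say that a coloring $\chi$ \emph{separates} a pair $(A,B)$ if
$\chi(A)=[d]$ and $\chi(B)\cap[d]=\varnothing$, where $d=|A|$. A family of
colorings is \emph{good} if every pair of disjoint sets $A,B\subseteq[n]$ with
$|A|\leq s$ and $|B|\leq k$ is separated by some member.

\begin{lemma}
\label{lem:colorings}
From a random seed of polynomial length one can generate colorings
$\chi_1,\ldots,\chi_M$, where $M\leq Dn$, that form a good family with
probability at least $31/32$. Each $\chi_t$ is computable from $t$ and the
seed in polynomial time.
\end{lemma}

\begin{proof}
Let $K$ be the power of two with $2k\leq K<4k$. A uniform coloring
$[n]\to[K]$ separates a given pair with $|A|=d\geq1$ with probability at least
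\[
  \frac{d!}{K^d}\Bigl(1-\frac dK\Bigr)^k
  \geq\Bigl(\frac d{eK}\Bigr)^d2^{-d}
  \geq\Bigl(\frac d{8ek}\Bigr)^d
  \geq\Bigl(\frac s{8ek}\Bigr)^s=:\theta .
\]
Here we used $1-x\geq4^{-x}$ for $0\leq x\leq1/2$, and the fact that
$(d/(8ek))^d$ decreases for $d\leq8k$. For $d=0$ the probability is one.

By Chebyshev's inequality, a group of $\lceil2/\theta\rceil$ pairwise
independent uniform colorings fails to separate the pair with probability at
most $1/2$. Take $2n+5$ independent groups. There are at most $3^n$ pairs, so
the family fails to be good with probability at most
$3^n2^{-2n-5}\leq1/32$.
\end{proof}

Fix a good family. Consider one polynomial $Q=Q_a$, of degree $d$ and with
coefficients $w=w_a$. For $t\in[M]$, let $Z_t$ be the total weight of the
$d$-sets that are colorful under $\chi_t$. If $Z_t>0$, put
$b_t=\lceil\log Z_t\rceil$. By Lemma~\ref{lem:split}, all these exponents are
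at most some $\beta=O(kL)$.

Every $A$ with $w(A)>0$ is colorful under some $\chi_t$. Among these indices
$t$, the one with the lexicographically smallest pair $(b_t,t)$ is the
\emph{owner} of $A$.

Draw pairwise independent uniform strings $u_1,\ldots,u_M\in\{0,1\}^\beta$
from a short seed. For each $t$ with $Z_t>0$, do the following.
\begin{enumerate}[nosep]
\item Arrange the sets colorful under $\chi_t$ in a sequence of length $Z_t$,
repeating each set $A$ exactly $w(A)$ times. The order is lexicographic by the
elements of colors $1,\ldots,d$.
\item Read the first $b_t$ bits of $u_t$ as a position in $[2^{b_t}]$. If the
position exceeds $Z_t$, discard $t$. Otherwise, let $A_t$ be the set at that
position.
\item \emph{Keep} $t$ if it is the owner of $A_t$.
\end{enumerate}
Set $\widetilde w(A)=2^{b_t}$ if the owner $t$ of $A$ is kept and $A_t=A$.
Set $\widetilde w(A)=0$ otherwise.

\begin{lemma}
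\label{lem:list}
For every $B\subseteq[n]$ with $|B|\leq k$, the sum
$\sum_{A\cap B=\varnothing}\widetilde w(A)$ is a $3$-estimator of
$\sum_{A\cap B=\varnothing}w(A)$. Given $t$ and the seeds, one can decide
whether $t$ is kept, and if so compute $A_t$ and $b_t$, in $DL^{O(1)}$ time
and polynomial space.
\end{lemma}

\begin{proof}
Put $z=\sum_{A\cap B=\varnothing}w(A)$. If $t$ owns $A$, then $A_t=A$ with
probability $w(A)/2^{b_t}$. Hence $\E(\widetilde w(A))=w(A)$, which gives the
correct mean.

Let $X_t=2^{b_t}$ if $t$ is kept and $A_t\cap B=\varnothing$, and let $X_t=0$
otherwise. The sum in the lemma is $\sum_tX_t$. Suppose $X_t>0$, and choose
$t'$ such that $\chi_{t'}$ separates $(A_t,B)$. Every set colorful under
$\chi_{t'}$ avoids $B$, so $Z_{t'}\leq z$. Since $t$ owns $A_t$,
\[
  X_t=2^{b_t}\leq2^{b_{t'}}\leq2Z_{t'}\leq2z .
\]
The variable $X_t$ depends only on $u_t$, so the $X_t$ are pairwise
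independent. Consequently,
\[
  \operatorname{Var}\Bigl(\sum_tX_t\Bigr)
  \leq\sum_t\E(X_t^2)\leq2z\sum_t\E(X_t)=2z^2 .
\]

Formula~\eqref{eq:colorful} computes any $Z_{t'}$ in $2^sL^{O(1)}$ time and
polynomial space. It also computes the weight of the colorful sets with
prescribed elements in the first few colors: move the other elements of those
colors to color $d+1$. We can therefore find the set at a given position one
color at a time, with at most $sn$ such computations. Ownership is checked by
running through all $t'\in[M]$.
\end{proof}

Perform this construction independently for every position $i\in[r]$ and
symbol $a\in\Sigma$, obtaining functions $\widetilde w_{i,a}$. Let
$\widetilde N$ be the right-hand side of~\eqref{eq:N} with each $w_{W_i}$
replaced by $\widetilde w_{i,W_i}$.

\begin{lemma}
\label{lem:product}
$\widetilde N$ is a $3^r$-estimator of $N$.
\end{lemma}

\begin{proof}
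Let $N_i$ be the value obtained by making the replacement in positions
$1,\ldots,i$ only. Thus $N_0=N$ and $N_r=\widetilde N$. Condition on the
choices for the positions before $i$. Group the terms of~\eqref{eq:N} by the
symbol $a=W_i$ and by the union $B$ of the sets in the other positions. This
gives
\[
  N_i=\sum_{a\in\Sigma}\ \sum_{|B|\leq k}c_{a,B}
      \sum_{A\cap B=\varnothing}\widetilde w_{i,a}(A)
\]
with fixed coefficients $c_{a,B}\geq0$. The same expression with $w_a$ in
place of $\widetilde w_{i,a}$ equals $N_{i-1}$. By Lemma~\ref{lem:list} and
(E1), $N_i$ is conditionally a $3$-estimator of $N_{i-1}$. Now apply (E2)
repeatedly.
\end{proof}

An \emph{item} in position $i$ is a pair $e=(a,t)$ such that $t$ was kept in
the construction of $\widetilde w_{i,a}$. It has a symbol $a$, a set $A_e$,
and an exponent $b_e$. We encode the pairs $(a,t)$ as vectors in $\F_2^\ell$,
where
\[
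  2^\ell\leq DL^{O(1)},\qquad \ell=O(k+\log L).
\]
For $0\leq b\leq r\beta$, let $E_b\subseteq(\F_2^\ell)^r$ consist of the
tuples of items, one in each position, such that the symbols form a word of
$\cW$, the sets are pairwise disjoint, and the exponents sum to $b$. Then
\begin{equation}
\label{eq:classes}
  \widetilde N=\sum_{b=0}^{r\beta}2^b\,|E_b| .
\end{equation}

\subsection{Constructing an efficient estimator}

A \emph{box} is a product $X_1\times\cdots\times X_r$ of affine subspaces of
$\F_2^\ell$, each specified by linear equations and possibly empty. A
\emph{query} to a set $E\subseteq(\F_2^\ell)^r$ asks whether a given box
meets $E$. We call the members of $E$ \emph{edges}. The next lemma is our
version of the theorem of Dell, Lapinskas, and Meeks~\cite{dlm}.

\begin{lemma}
\label{lem:edges}
There is a randomized algorithm that, given query access to
$E\subseteq(\F_2^\ell)^r$, outputs a $\kappa$-estimator of $|E|$ using at most
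$\kappa$ queries in expectation, where $\kappa=(2r\ell)^{O(r)}$. Its space,
and its time between consecutive queries, are polynomial in $r\ell$.
\end{lemma}

\begin{proof}
One query tests whether $E$ is empty, so assume it is not. Put
$m_0=\lfloor\log|E|\rfloor$ and $\Pi=(r\ell+1)^r$. By depth-first search on
the $r\ell$ bits, we can list the edges in a box with $O(r\ell)$ queries per
edge, plus one, in polynomial space.

We first define an estimator $Y_m$ for each $0\leq m\leq r\ell$. Draw
independent uniform matrices $H_1,\ldots,H_r\in\F_2^{r\ell\times\ell}$. A
\emph{profile} is a vector $j$ of $r$ nonnegative integers with sum $m$. There
are at most $\Pi$ profiles. A profile $j$ partitions $(\F_2^\ell)^r$ into
$2^m$ boxes, called \emph{$j$-cells}, according to the first $j_i$ coordinates
of $H_ie_i$ for each $i\in[r]$. Some cells may be empty.

For $e\in E$, let $n_j(e)$ be the number of edges in the $j$-cell of $e$. Let
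$J(e)$ be the lexicographically first profile minimizing $n_j(e)$, and put
\[
  \Delta=\sum_{e\in E}n_{J(e)}(e)\leq|E|^2 .
\]

\begin{claim}
If $m\geq m_0$, then $\E(\Delta)\leq4^r|E|$.
\end{claim}

\begin{proof}
For $e\in E$, let $p_i(e)$ be the fraction of the edges beginning with
$e_1,\ldots,e_{i-1}$ whose $i$th entry is $e_i$. Then
$\prod_ip_i(e)=1/|E|$, so $\sum_i\lfloor\log(1/p_i(e))\rfloor\leq m_0\leq m$.
Hence there is a profile $j=j(e)$, independent of the matrices, with
$2^{-j_i}\leq2p_i(e)$ for all $i$.

If $e'\in E$ differs from $e$ exactly in the positions $U\subseteq[r]$, then
$e'$ lies in the $j(e)$-cell of $e$ with probability
$\prod_{i\in U}2^{-j_i}\leq2^r\prod_{i\in U}p_i(e)$. Since
$n_{J(e)}(e)\leq n_{j(e)}(e)$, we obtain
\[
  \E(\Delta)\leq2^r\sum_{e'\in E}\ \sum_{U\subseteq[r]}\
  \sum_{\substack{e\in E\\e_i=e'_i\text{ for }i\notin U}}\
  \prod_{i\in U}p_i(e).
\]
The innermost sum is at most one. To see this, generate a tuple from left to
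right. For $i\notin U$, copy $e'_i$. For $i\in U$, take the $i$th entry of a
uniform edge extending the current prefix, and stop if there is none. The
terms of the sum are the probabilities of distinct outcomes of this process.
Summing over $U$ and $e'$ proves the claim.
\end{proof}

For each profile $j$, choose one of the $2^m$ $j$-cells uniformly and
independently. Let $a_j$ be the number of edges $e$ in that cell with
$J(e)=j$, and put $Y_m=2^m\sum_ja_j$. Condition on the matrices. Each edge is
counted with probability $2^{-m}$, so the mean of $Y_m$ is $|E|$. Moreover,
\[
  \E(a_j^2\mid H_1,\ldots,H_r)\leq2^{-m}\sum_{e:J(e)=j}n_j(e).
\]
The $a_j$ are conditionally independent, and therefore
\begin{equation}
\label{eq:second}
  \E(Y_m)=|E|,\qquad \E(Y_m^2)\leq|E|^2+2^m\,\E(\Delta).
\end{equation}

To compute $Y_m$, process the profiles one at a time and list the edges in
each chosen cell. For a listed edge $e$, find $J(e)$ by doubling: for
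$T=1,2,4,\ldots$, list up to $T+1$ edges in each cell containing $e$, and stop
after the first round in which some cell has at most $T$ edges. This uses
$O(r\ell\Pi\,n_{J(e)}(e))$ queries. Thus the expected number of queries for
$Y_m$ is
\begin{equation}
\label{eq:queries}
  O\bigl(r\ell\,\Pi^2\,(1+2^{-m}\E(\Delta))\bigr).
\end{equation}
Only the matrices, a few counters, and two search stacks are stored.

It remains to choose $m$. A \emph{trial} at $m$ draws fresh matrices and
cells as above, and succeeds if some chosen cell contains an edge. It costs at
most $\Pi$ queries and succeeds with probability at most $\Pi|E|2^{-m}$.
By~\eqref{eq:second}, the claim, and Cauchy--Schwarz, a trial at $m_0$
succeeds with probability at least
\[
  \Pr[Y_{m_0}>0]\geq\frac{|E|^2}{\E(Y_{m_0}^2)}\geq\frac1{1+4^r}.
\]
Run $R=2r\ell(1+4^r)$ trials at every $m$. Let $\widehat m$ be the largest $m$
with a success, or $0$ if there is none. Then
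\[
  \Pr[\widehat m<m_0]\leq2^{-2r\ell},\qquad
  \E(2^{\widehat m})\leq1+(r\ell+1)R\,\Pi\,|E| .
\]

Output $Y=Y_{\widehat m}$, computed with fresh randomness. Its mean is $|E|$.
Use the claim when $\widehat m\geq m_0$ and the bound $\Delta\leq|E|^2$
otherwise. Since $|E|\leq2^{r\ell}$, we get
\begin{align*}
  \E(Y^2)&\leq|E|^2+4^r|E|\,\E(2^{\widehat m})+2^{-2r\ell}2^{r\ell}|E|^2
   \leq(2r\ell)^{O(r)}|E|^2,\\
  \E(2^{-\widehat m}\Delta)&\leq2\cdot4^r+2^{-2r\ell}|E|^2\leq2\cdot4^r+1 .
\end{align*}
The second inequality and~\eqref{eq:queries} bound the expected number of
queries.
\end{proof}

We can now reduce the entire problem to queries.

\begin{lemma}
\label{lem:reduction}
A value $\widehat N$ with $\Pr[|\widehat N-N|\leq\varepsilon N]\geq1-\delta$
can be computed with at most
\[
  (k\log L)^{O(k/s)}L^{O(1)}\varepsilon^{-2}\log(1/\delta)
\]
queries to sets $E_b$, each set being specified by $b$ and seeds of polynomial
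length. The algorithm uses polynomial space and polynomial time per query.
Each answer may be wrong with probability $2^{-\mu}$, for a suitable
$\mu=L^{O(1)}$.
\end{lemma}

\begin{proof}
Draw the colorings of Lemma~\ref{lem:colorings}. Suppose for now that they
are good and that all answers are correct. To take one sample, draw the seeds
of the functions $\widetilde w_{i,a}$, apply Lemma~\ref{lem:edges} to each
$E_b$, and add the results with weights $2^b$. By~\eqref{eq:classes} and
(E1), this is conditionally a $\kappa$-estimator of $\widetilde N$. By
Lemma~\ref{lem:product} and (E2), it is a $3^r\kappa$-estimator of $N$.

Average $\lceil20\cdot3^r\kappa\varepsilon^{-2}\rceil$ independent samples.
The expected number of queries is at most
\[
  q=\lceil20\cdot3^r\kappa\varepsilon^{-2}\rceil\,(r\beta+1)\,\kappa
   \leq(k\log L)^{O(k/s)}L^{O(1)}\varepsilon^{-2}.
\]
Abort and return $0$ if the run attempts more than $20q$ queries. Put
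$\mu=\lceil\log(400q)\rceil$, which is $L^{O(1)}$ because
$\log(1/\varepsilon)\leq L$.

The colorings are not good with probability at most $1/32$. With good
colorings and correct answers, the average is inaccurate with probability at
most $1/20$ by (E3), and the run aborts with probability at most $1/20$ by
Markov's inequality. Some answer is wrong with probability at most
$20q\,2^{-\mu}\leq1/20$. Thus a run succeeds with probability greater than
$4/5$. Return the median of $O(\log(1/\delta))$ independent runs. All numbers
involved have polynomially many bits.
\end{proof}

\subsection{Answering the queries}

\begin{lemma}
\label{lem:sieve}
Let $0\leq h\leq k$ be an integer and let $\mu=L^{O(1)}$. A query to $E_b$
can be answered with error probability at most $2^{-\mu}$ in
$(2^k+2^{k-h}D)L^{O(1)}$ time and $2^hL^{O(1)}$ space.
\end{lemma}

\begin{proof}
Let $X_1\times\cdots\times X_r$ be the box. Take a field $\F$ of
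characteristic two with at least $2^\mu(k+r\ell)$ elements, whose elements
have polynomial bit length. Choose independent uniform vectors
$\sigma_v\in\F^k$ for $v\in[n]$ and scalars $\rho_{i,l}\in\F$ for $i\in[r]$
and $l\in[\ell]$. For $e\in\F_2^\ell$, let
$\rho_i(e)=\prod_{l:e_l=1}\rho_{i,l}$.

For $\xi\in\{0,1\}^k$, define the following polynomial in a formal variable
$z$:
\[
  y_{i,a}(\xi)=\sum_e\rho_i(e)\,z^{b_e}
  \prod_{v\in A_e}\langle\sigma_v,\xi\rangle .
\]
The sum ranges over the items $e\in X_i$ in position $i$ with symbol $a$. Let
$S$ be the coefficient of $z^b$ in $\sum_{\xi\in\{0,1\}^k}\Phi(y(\xi))$. We
answer yes if $S\neq0$.

In characteristic two, a monomial in $\xi_1,\ldots,\xi_k$ sums to zero over
$\{0,1\}^k$ unless it contains every variable. Also, permanents equal
determinants. Hence, for any $v_1,\ldots,v_k\in[n]$,
\[
  \sum_{\xi\in\{0,1\}^k}\ \prod_{j=1}^k\langle\sigma_{v_j},\xi\rangle
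  =\det[\sigma_{v_1}\ \cdots\ \sigma_{v_k}].
\]
Every word of $\cW$ has total degree $k$. It follows that $S$ is a sum over
the tuples of items in the box whose symbols form a word of $\cW$ and whose
exponents sum to $b$. The tuple $(e_1,\ldots,e_r)$ contributes
$\prod_i\rho_i(e_i)$ times the determinant of the $k$ vectors indexed by
$A_{e_1},\ldots,A_{e_r}$.

Regard $S$ as a polynomial in the random field elements. The determinant is a
nonzero polynomial exactly when the sets are pairwise disjoint. Different
tuples have different monomials $\prod_i\rho_i(e_i)$. Thus $S$ is a nonzero
polynomial exactly when the box meets $E_b$. Its degree is at most $k+r\ell$,
so the Schwartz--Zippel lemma gives the error bound.

To evaluate $S$, fix the last $k-h$ coordinates of $\xi$ in all $2^{k-h}$
ways. For each choice, proceed as follows.
\begin{enumerate}[nosep]
\item Run through all $i\in[r]$ and $e\in X_i$. Use Lemma~\ref{lem:list} to
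decide whether $e$ is an item and to recover its set and exponent.
\item For each item, expand $\prod_{v\in A_e}\langle\sigma_v,\xi\rangle$ in
the $h$ free coordinates, reducing by $\xi_j^2=\xi_j$. The expansion has
degree at most $s$, and so has at most $\min\{2^h,(ek/s)^s\}$ terms. Multiply
it by $\rho_i(e)$ and add it to a coefficient table indexed by $(i,a,b_e)$.
\item Evaluate each of the $L^{O(1)}$ tables at all $2^h$ points by the fast
zeta transform, using $O(h2^h)$ additions per table.
\item At each point, evaluate the circuit for $\Phi$ over $\F[z]$, and add the
coefficient of $z^b$ to $S$. All degrees in $z$ are at most $r\beta$.
\end{enumerate}
The first two steps take $DL^{O(1)}$ time in total. Initializing the tables
and performing the last two steps takes $2^hL^{O(1)}$ time. The tables occupy
$2^hL^{O(1)}$ space and are reused for the next subcube.
\end{proof}

\paragraph{Running time.}
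By Lemmas~\ref{lem:reduction} and~\ref{lem:sieve}, for all integers
$1\leq s\leq k$ and $0\leq h\leq k$, we can compute $\widehat N$ in space
$2^hL^{O(1)}$ and time
\begin{equation}
\label{eq:time}
  (k\log L)^{O(k/s)}\,
  \Bigl(2^k+2^{k-h}(2k/s)^{O(s)}\Bigr)\,
  L^{O(1)}\,\varepsilon^{-2}\log(1/\delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
For (a), assume $\eta<1$. Take $h=\lfloor\eta k\rfloor$ and
$s=\lceil\gamma k\rceil$ for a constant $0<\gamma<1$. We have
$s\log(2k/s)\leq(\gamma k+1)\log(2/\gamma)$, and
$\gamma\log(2/\gamma)\to0$ as $\gamma\to0$. So a sufficiently small $\gamma$,
depending only on $\eta$, gives $(2k/s)^{O(s)}=O_\eta(2^h)$. Since
$k/s\leq1/\gamma$, the first factor in~\eqref{eq:time} is polynomial. The time
is therefore $O^*(2^k\varepsilon^{-2}\log(1/\delta))$, and the space is
$O^*(2^{\eta k})$.

For (b), take $h=0$ and $s=\lceil\sqrt k\rceil$. Then
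$D=2^{O(\sqrt k\log k)}$, and
\begin{equation}
\label{eq:overhead}
  (k\log L)^{O(\sqrt k)}\leq2^{O(\sqrt k\log k)}L^{O(1)} .
\end{equation}
Indeed, this is immediate if $\log L\leq k^2$. Otherwise
$\sqrt k\log\log L\leq(\log L)^{1/4}\log\log L=O(\log L)$. Substituting
into~\eqref{eq:time} proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take $s=\lceil\sqrt k\rceil$. To answer a query to $E_b$, generate the items
in the box by Lemma~\ref{lem:list}. Substitute
\[
  y_{i,a}=\sum_ez^{b_e}x^{A_e}
\]
into $\Phi$, where $e$ ranges over the items in $X_i$ in position $i$ with
symbol $a$. By keeping a separate gate for each power of $z$, we obtain a
monotone circuit for the coefficient of $z^b$. Its size and construction time
are $DL^{O(1)}$.

This circuit has a multilinear monomial of degree $k$ exactly when the box
meets $E_b$. Run the assumed detection algorithm $O(\mu)$ times and take the
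majority. A query then costs $f(k)2^{O(\sqrt k\log k)}L^{O(1)}$ time.
Lemma~\ref{lem:reduction} and~\eqref{eq:overhead} complete the proof.
\end{proof}

\section{Applications}
\label{sec:applications}

Both applications use known polynomials. Since Theorem~\ref{thm:circuits}
allows arbitrary coefficients, different solutions may share a monomial.

\subsection{Paths, trees, and patterns of bounded treewidth}

We use the homomorphism polynomial of Fomin, Lokshtanov, Raman, Saurabh, and
Rao~\cite{flrsr}.

\begin{proof}[Proof of Theorem~\ref{thm:subgraphs}]
Assume $k\leq|V(G)|$, since otherwise the answer is zero. Let
\[
  P=\sum_{\varphi}\ \prod_{u\in V(H)}x_{\varphi(u)},
\]
where $\varphi$ ranges over the homomorphisms from $H$ to $G$. Then $N(P)$ is
the number of injective homomorphisms.

Convert the given decomposition into a nice tree decomposition with empty root
and leaf bags. Consider a node $\nu$ and a map $\psi$ from its bag to $V(G)$.
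Let $P_{\nu,\psi}$ be the sum, over the homomorphisms $\varphi$ extending
$\psi$ to all vertices in bags at or below $\nu$, of the product of
$x_{\varphi(u)}$ over the vertices $u$ already forgotten. This polynomial is
zero if $\psi$ does not preserve the arcs inside the bag. Otherwise it is
computed as follows.
\begin{itemize}[nosep]
\item At a leaf, it is $1$.
\item At an introduce node, it is the child's polynomial for the restriction
of $\psi$.
\item At a node forgetting $u$, with child $\nu'$, it is
$\sum_{v\in V(G)}x_vP_{\nu',\psi\cup\{u\mapsto v\}}$.
\item At a join node, it is the product of the two children's polynomials.
\end{itemize}
Each of these polynomials is homogeneous, and those of degree zero are $0$ or
$1$. After eliminating constants, either $P=0$ or we have a homogeneous
monotone circuit for $P$. Its size is polynomial for fixed $t$.

The number of copies of $H$ in $G$ is $N(P)/|\operatorname{Aut}(H)|$. The
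denominator is the number of injective homomorphisms from $H$ to itself.
Approximate the numerator and the denominator by Theorem~\ref{thm:circuits},
each with parameters $\varepsilon/3$ and $\delta/2$, and return the ratio, or
$0$ if the estimated denominator is zero.
\end{proof}

For a directed path, $t=1$ and the automorphism group is trivial. Undirected
instances are handled by replacing every edge of $G$ and $H$ by two opposite
arcs.

\subsection{Set packing}

Koana~\cite{koana} also approximates the number of $k$-packings of
$d$-element sets in $O^*(2^{dk})$ time. Our space bounds carry over to this
problem.

\begin{theorem}
\label{thm:packing}
Fix $\eta>0$. Given distinct $d$-element sets $S_1,\ldots,S_m$, the number of
subfamilies consisting of $k$ pairwise disjoint sets can be
$(1\pm\varepsilon)$-approximated with probability at least $1-\delta$ within
the bounds of Theorem~\ref{thm:circuits}, with $dk$ in place of $k$.
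\end{theorem}

\begin{proof}
Assume $m\geq k$. Put $P_{i,0}=1$ for all $i$ and $P_{0,j}=0$ for $j\geq1$,
and let
\[
  P_{i,j}=P_{i-1,j}+x^{S_i}P_{i-1,j-1}
  \qquad(i\in[m],\ j\in[k]).
\]
Then $P_{m,k}$ has one term for each subfamily of size $k$, and this term is
multilinear exactly when the subfamily is a packing. After eliminating
constants, the recurrence is a homogeneous monotone circuit of degree $dk$ and
polynomial size. Apply Theorem~\ref{thm:circuits}.
\end{proof}

\end{document}
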